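# A least-squares proof of the diversity–multiplexing tradeoff of linear MIMO receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar, Caire and Moustakas proved that the zero-forcing and MMSE receivers on an i.i.d. Rayleigh channel have diversity–multiplexing tradeoff $(N-M+1)(1-r/M)^+$, with or without coding across antennas. Their proof uses the laws of the eigenvalues and eigenvectors of a Wishart matrix. We give a short proof that uses neither. We project one column of the channel matrix onto the span of the others, and Cauchy–Schwarz shows that this single residual controls every stream. The same method gives a short proof of the known fixed-rate diversity formula for the MMSE receiver.

## 1. The theorem

Let $N\ge M\ge1$, and let $H=[h_1,\dots,h_M]\in\mathbb C^{N\times M}$ have i.i.d. $\mathcal{CN}(0,1)$ entries. Almost surely $H$ has rank $M$. For SNR $\rho$ and rate $R$, put
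$$
s=\rho/M,\qquad \tau=2^{R/M}-1,\qquad L=N-M+1 .
$$
Logarithms are to base 2. We write $u\asymp v$ if $u/v$ stays between two positive constants.

A linear filter $g\neq0$ for stream $k$ has signal-to-interference-plus-noise ratio (SINR)
$$
\gamma_k=\frac{s\,|g^*h_k|^2}{\|g\|^2+s\sum_{j\ne k}|g^*h_j|^2}. \tag{1}
$$
Let $w_k$ be the component of $h_k$ orthogonal to the other columns. The two receivers are those of [1].

- The **zero-forcing (ZF)** receiver uses row $k$ of the pseudo-inverse of $H$, which is $w_k^*/\|w_k\|^2$. Hence $\gamma_k=s\|w_k\|^2$.
- The **MMSE** receiver maximizes (1) over $g$. Hence $\gamma_k\ge s\|w_k\|^2$.

As in [1, eqs. (5), (6)], the outage probabilities for coding across antennas and for pure spatial multiplexing are, respectively,
$$
P_{\rm joint}=\mathbb P\Big(\sum_k\log(1+\gamma_k)\le R\Big),\qquad
P_{\rm sep}=\mathbb P\big(\min_k\gamma_k\le\tau\big).
$$
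The diversity–multiplexing tradeoff [2] with Gaussian codes is the SNR exponent of these probabilities. Two receivers and two coding schemes give four cases. Set $R_0=M\log M$ for MMSE with coding across antennas, and $R_0=0$ in the other three cases.

**Theorem 1.** *Let $R=R(\rho)$ satisfy $\liminf_{\rho\to\infty}R>R_0$. In each of the four cases, the outage probability $P$ satisfies*
$$
P\asymp\min\{1,\;2^{R/M}/\rho\}^{L}\qquad(\rho\to\infty). \tag{2}
$$
*In particular, if $R/\log\rho\to r$, then*
$$
-\lim_{\rho\to\infty}\frac{\log P}{\log\rho}=(N-M+1)\Big(1-\frac rM\Big)^+. \tag{3}
$$

Formula (3) is the main theorem of Kumar, Caire and Moustakas [1, Theorem 1]. The condition on $R$ holds automatically for every $r>0$. At $r=0$ some condition is necessary because, as [1] also observes, the MMSE receiver has higher diversity at small constant rates. Section 4 shows that, among constant rates, (3) holds exactly when $R>R_0$.

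## 2. Earlier proofs and what is new

Achievability has long had an easy proof: $\|w_k\|^2$ is a chi-square variable [3], [4, Ch. 8], and a union bound applies. We use that argument unchanged. Hedayat and Nosratinia [5] obtained fixed-rate results independently of [1].

The difficulty is the converse for coding across antennas. One must show that all streams fail together about as often as one stream fails. The proof in [1] has four steps:

1. Diagonalize $H^*H$, and use the matrix-inverse formula for the SINRs and Jensen's inequality to reduce to the smallest eigenvalue and its eigenvector.
2. Use the fact that the eigenvector matrix is Haar distributed and independent of the eigenvalues.
3. Show, by a spherical-cap argument, that with positive probability this eigenvector has no small coordinate.
4. Use the behaviour near zero of the law of the smallest Wishart eigenvalue.

The simplest earlier converse I know is the presentation of these steps by Dupuy and Loubaton [6, §III-A], which covers constant rates $R>M\log M$. Mehana and Nosratinia [7] also work with the eigendecomposition and the Wishart density. The extension to relay channels by Song and Ling [8] is spectral as well.

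**What is new is the converse in Section 3, which uses none of these four steps.** It needs Cauchy–Schwarz, the independence of orthogonal components of one Gaussian vector, and the volume of a ball. It involves no eigenvalues and no formula for the MMSE filter or its SINR. It treats all four cases together through a two-sided bound, (8), valid at every SNR and rate.

Two earlier ideas are related. Jiang, Varanasi and Li [9] write the MMSE SINR of a stream as its ZF SINR plus an independent term. The case $k=M$ of our argument is a one-sided form of this. Our point is that the same projection also controls *all the other* streams. Secondly, inequality (6) below is a regularized form of the bound $\|Hx\|\ge|x_k|\,\|w_k\|$ used by Rudelson and Vershynin [10, proof of Lemma 3.5].

The large-antenna Gaussian approximation in [1, §5] is a separate result and is not treated here.

## 3. Proof of Theorem 1

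The idea is that a near-dependence among the columns harms every stream that takes part in it. Making one column nearly dependent on the rest is a rare event. Making every column take part costs only a further constant factor.

Let $F_n(t)=\mathbb P(\|z\|^2\le t)$, where $z$ is a standard Gaussian vector in $\mathbb C^n$. Its density is $\pi^{-n}e^{-\|z\|^2}$, and the ball $\|z\|^2\le t$ has volume $(\pi t)^n/n!$. So $e^{-t}t^n/n!\le F_n(t)\le t^n/n!$ for $t>0$. Since $F_n$ is increasing and at most 1,
$$
F_n(t)\asymp\min\{1,t\}^n\qquad(t>0). \tag{4}
$$

**Step 1: project the last column.** Write
$$
h_M=a_1h_1+\dots+a_{M-1}h_{M-1}+w_M ,
$$
and condition on $h_1,\dots,h_{M-1}$. The vectors $\sum_j a_jh_j$ and $w_M$ are the projections of $h_M$ onto two fixed orthogonal subspaces, of dimensions $M-1$ and $L$. They are therefore independent standard Gaussian vectors in those subspaces. Thus, conditionally, $a$ has an everywhere positive density on $\mathbb C^{M-1}$, and $\|w_M\|^2$ is independent of $a$ with distribution function $F_L$. Averaging gives
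$$
\mathbb P\big(a\in U,\ \|w_M\|^2\le t\big)=\mathbb P(a\in U)\,F_L(t),\qquad \mathbb P(a\in U)>0, \tag{5}
$$
for every nonempty open set $U$. (If $M=1$, conditions on $a$ are vacuous.) By symmetry, each $\|w_k\|^2$ has distribution function $F_L$.

**Step 2: bound every stream.** For any $x\in\mathbb C^M$, any $k$ and any filter $g$,
$$
x_k\,g^*h_k=g^*Hx-\sum_{j\ne k}x_j\,g^*h_j .
$$
By Cauchy–Schwarz,
$$
s|x_k|^2|g^*h_k|^2\le\Big(s\|Hx\|^2+\sum_{j\ne k}|x_j|^2\Big)\Big(\|g\|^2+s\sum_{j\ne k}|g^*h_j|^2\Big).
$$
The last factor is the denominator of (1), so
$$
|x_k|^2\gamma_k\le s\|Hx\|^2+\sum_{j\ne k}|x_j|^2. \tag{6}
$$
Take $x=(-a_1,\dots,-a_{M-1},1)^T$, so that $Hx=w_M$. Fix $b>1$ and let $U_b=\{a:1<|a_j|^2<b\text{ for all }j\}$. Then (6) gives
$$
a\in U_b\quad\Longrightarrow\quad\max_k\gamma_k\le s\|w_M\|^2+b(M-1). \tag{7}
$$

**Step 3: combine.** For both receivers,
$$
\mathbb P(a\in U_b)\,F_L\Big(\frac{\tau-b(M-1)}{s}\Big)
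\le\mathbb P\big(\max_k\gamma_k\le\tau\big)
\le P_{\rm joint}\le P_{\rm sep}
\le M\,F_L\Big(\frac\tau s\Big). \tag{8}
$$
The first inequality follows from (5) and (7). The middle two hold because an average lies between the minimum and the maximum. The last is the union bound applied to $\gamma_k\ge s\|w_k\|^2$.

Suppose $\liminf R>M\log M$, that is, $\liminf\tau>M-1$. Choose $b>1$ so that $\tau\ge b^2(M-1)$ for all large $\rho$. Then $\tau-b(M-1)\ge(1-1/b)\tau$. By (4), both ends of (8) are $\asymp\min\{1,\tau/s\}^L$. Since $\tau\asymp2^{R/M}$, this proves (2). Substituting $2^{R/M}=\rho^{r/M+o(1)}$ gives (3).

This settles all four cases for every $r>0$, and for $r=0$ when $\liminf R>M\log M$.

**Small rates.** It remains to treat the three cases with $R_0=0$, assuming only $\liminf\tau>0$. The upper bound in (8) still applies, and still $\tau\asymp 2^{R/M}$.

For ZF, the identity $x_k\|w_k\|^2=w_k^*Hx$ gives $|x_k|\,\|w_k\|\le\|w_M\|$. So (7) holds without the term $b(M-1)$, and
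$$
P_{\rm sep}\ge P_{\rm joint}\ge\mathbb P(a\in U_2)\,F_L(\tau/s).
$$
For MMSE, (6) with $k=M$ reads $\gamma_M\le s\|w_M\|^2+\|a\|^2$, so
$$
P_{\rm sep}\ge\mathbb P(\|a\|^2<\tau/2)\,F_L\big(\tau/(2s)\big).
$$
By (5), the first factor in each bound stays away from zero. Now (4) gives (2), and hence (3). ∎

## 4. Constant rates for the MMSE receiver

This section is not needed for Theorem 1. It shows that the threshold $R_0$ is sharp, and that projecting $m$ columns instead of one explains what happens below it. Put $d_m=m(N-M+m)$.

**Theorem 2.** *Consider the MMSE receiver at a constant rate $R>0$, as $\rho\to\infty$.*

*(a) If $m-1<M2^{-R/M}<m$ for some $m\in\{1,\dots,M\}$, then $P_{\rm joint}\asymp\rho^{-d_m}$.*

*(b) If $M\ge2$ and $R\le M\log M$, then $P_{\rm joint}=O(\rho^{-L-1/2})$.*

The exponent in (a) was derived heuristically in [1, §4]. As a theorem it is due to Mehana and Nosratinia [7] and Dupuy and Loubaton [6], who integrate the Wishart density. Part (b) includes the boundary rate $R=M\log M$, which [6] excludes and where the bounds of [7] do not meet.

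By (b), formula (3) fails for MMSE with coding across antennas at every positive constant rate $R\le M\log M$. At $R=0$ all four outage probabilities vanish. So $R_0$ is sharp in every case.

**Proof.** For a set $S$ of $m$ columns, write $H_S=H_{S^c}A+Z_S$, where the columns of $Z_S$ are orthogonal to those of $H_{S^c}$. Given $H_{S^c}$, the columns of $Z_S$ are $m$ independent standard Gaussian vectors in a space of dimension $N-M+m$. They are independent of $A$, which has a positive density. As in Step 1,
$$
\mathbb P\big(A\in U,\ \|Z_S\|_F^2\le t\big)=\mathbb P(A\in U)\,F_{d_m}(t),\qquad\mathbb P(A\in U)>0, \tag{9}
$$
for every nonempty open $U$. Here $\|\cdot\|_F$ is the Frobenius norm, and conditions on $A$ are vacuous if $m=M$.

*Lower bound in (a).* Let $S$ be the last $m$ indices and $X=\begin{pmatrix}-A\\ I_m\end{pmatrix}$, so that $HX=Z_S$. Let $\Pi$ be the orthogonal projection onto the range of $X$. It depends continuously on $A$.

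Every $x=Xv$ satisfies $\|v\|\le\|x\|$, and hence $\|Hx\|\le\|Z_S\|_F\|x\|$. Apply (6) to $x=\Pi e_k$, for which $x_k=\|x\|^2=\Pi_{kk}$. This gives
$$
\Pi_{kk}\,(1+\gamma_k)\le1+s\|Z_S\|_F^2. \tag{10}
$$
Choose $q$ with $2^{-R/M}<q<m/M$, and consider the open set $U=\{A:\min_k\Pi_{kk}>q\}$.

To see that $U$ is nonempty, take the first $m$ columns of the unitary $M\times M$ Fourier matrix. The projection onto their span has constant diagonal $m/M$. Their last $m$ rows form an invertible Vandermonde matrix, so this span is the range of some matrix of the form $X$.

By (9), (10) and (4),
$$
P_{\rm joint}\ge\mathbb P(A\in U)\,F_{d_m}\Big(\frac{q2^{R/M}-1}{s}\Big)\asymp\rho^{-d_m}.
$$

*Upper bound in (a).* Let $\lambda_1\le\dots\le\lambda_M$ be the eigenvalues of $H^*H$. Let the columns of $V\in\mathbb C^{M\times m}$ be orthonormal eigenvectors for $\lambda_1,\dots,\lambda_m$. Following the classical maximal-volume argument, choose a set $S$ of $m$ rows whose submatrix $V_S$ has the largest $|\det V_S|$. Put $Y=VV_S^{-1}$.

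By Cramer's rule, every entry of $Y$ has modulus at most 1. The rows of $Y$ indexed by $S$ form the identity, so $Z_S$ is the component of $HY$ orthogonal to the columns of $H_{S^c}$. Hence
$$
\|Z_S\|_F^2\le\|HY\|_F^2\le\lambda_m\|Y\|_F^2\le Mm\lambda_m .
$$
A union bound over $S$ gives
$$
\mathbb P(\lambda_m\le t)\le\binom Mm F_{d_m}(Mmt)=O(t^{d_m}). \tag{11}
$$

The MMSE receiver satisfies the standard identity $(1+\gamma_k)^{-1}=[(I+sH^*H)^{-1}]_{kk}$ [11]. As in [1], the arithmetic–geometric mean inequality then shows that outage implies
$$
M2^{-R/M}\le\sum_k\frac1{1+\gamma_k}=\sum_i\frac1{1+s\lambda_i}. \tag{12}
$$
The right side is at most $m-1+M/(s\lambda_m)$. Since $M2^{-R/M}>m-1$, outage forces $\lambda_m\le C/s$ for a constant $C$. Now (11) completes (a).

*Part (b).* If $R\le M\log M$, then by (12) outage implies
$$
1\le\frac1{1+s\lambda_1}+\frac M{s\lambda_2},\qquad\text{that is,}\qquad
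\frac{s\lambda_1}{1+s\lambda_1}\le\frac M{s\lambda_2}.
$$
For $s\ge4M^2$, it follows that either $\lambda_2\le s^{-1/2}$ or $\lambda_1\le2Ms^{-3/2}$. Since $d_1=L$ and $d_2=2L+2$, (11) gives
$$
P_{\rm joint}=O\big(s^{-L-1}+s^{-3L/2}\big)=O(\rho^{-L-1/2}).\qquad∎
$$
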